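\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inrad}{in-rad}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for codimension-1 measure]{Sharp lower bounds for codimension-1 measure in linearly locally contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a closed subset $S$ of a closed, connected, $L$-linearly locally contractible metric $n$-manifold separates two points at distance at least $r$ from $S$. We show that the best constant in the inequality $\Hm_{n-1}(S)\geq c\cdot r^{n-1}$ is $\bigl(2^{n-1}/(n-1)!+o(1)\bigr)L^{-n(n-1)/2}$ as $L\to\infty$. No doubling condition is needed, and imposing one does not improve the answer. We deduce the asymptotically sharp lower bound for the measure of balls. For every $L\geq1$ we also prove a local bound and a boxing inequality for Hausdorff content, with explicit constants and the optimal power of $L$.
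\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, a bounded set that contains a ball of radius $r$ has boundary of area at least a constant times $r^{n-1}$. This weak form of the isoperimetric inequality does not mention volume, so one can ask for it in very rough spaces. Kinneberg \cite{Kin}, building on work of Semmes \cite{Sem}, proved a version of it for closed metric manifolds that are doubling and $L$-linearly locally contractible. Basso, Marti, and Wenger \cite[Section 4]{BMW} later showed that doubling can be dropped. The constant therefore depends only on the dimension and on $L$, and the remaining question is what it is. A dumbbell surface shows that it must tend to $0$ as $L$ grows.

We find both the rate of this decay and its leading coefficient. Throughout, we write
$$N=\frac{n(n-1)}{2},$$
and Hausdorff measure $\Hm_k$ is defined by sums $\sum_i\diam(A_i)^k$, with no normalizing factor.

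\begin{theorem}\label{isothm}
For $n\geq2$ and $L\geq1$ there are constants $c(n,L)$, satisfying
\begin{equation}\label{main}
c(n,L)\geq(32L)^{-N}\qquad\text{and}\qquad\lim_{L\to\infty}L^{N}c(n,L)=\frac{2^{n-1}}{(n-1)!},
\end{equation}
with the following property. If $M$ is a closed, connected, $L$-linearly locally contractible metric $n$-manifold and $E\subset M$, then
$$\Hm_{n-1}(\partial E)\geq c(n,L)\cdot\min(\inrad(E),\inrad(M\setminus E))^{n-1}.$$
Neither the exponent $N$ nor the value of the limit can be improved, even for $n$-spheres that are doubling with a constant depending only on $n$.
\end{theorem}

If Hausdorff measure is normalized to agree with Lebesgue measure, the limit becomes $\omega_{n-1}/(n-1)!$, where $\omega_{n-1}$ is the volume of the unit ball in $\R^{n-1}$.

\subsection{Definitions and results}

Balls $B=B(p,r)$ are open and come with a specified center and radius, and $LB=B(p,Lr)$. A metric space $M$ is \emph{$L$-linearly locally contractible} if the inclusion $B\hookrightarrow LB$ is null-homotopic for every ball $B$ of radius at most $\diam(M)/L$. It is \emph{$D$-doubling} if $r/2$-separated subsets of balls of radius $r$ have at most $D$ points. A \emph{metric manifold} is a metric space homeomorphic to a topological manifold. We write $\inrad(E)$ for the supremum of the radii of balls contained in $E$, or $0$ if there are none. The \emph{Hausdorff content} $\Hm^\infty_k(A)\leq\Hm_k(A)$ is the infimum of $\sum_i\diam(A_i)^k$ over all countable covers of $A$ by non-empty sets, with $0^0=1$. A closed set $S$ \emph{separates} $x$ and $y$ if these points lie in different components of $M\setminus S$.

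As in \cite{Kin}, the isoperimetric statement comes from one about separating sets.

\begin{theorem}\label{sep}
For $n\geq 2$ and $L\geq 1$, let $c(n,L)$ be the largest constant such that
$$\Hm_{n-1}(S)\geq c(n,L)\cdot\dist(S,\{x,y\})^{n-1}$$
whenever a closed set $S$ separates points $x,y$ in a closed, connected, $L$-linearly locally contractible metric $n$-manifold. Then \eqref{main} holds. Moreover, $c(2,L)=2/L$ for every $L\geq1$.
\end{theorem}

\begin{remark}\label{isormk}
If $B(x,r)\subset E$ and $B(y,r)\subset M\setminus E$, then $\partial E$ separates $x$ and $y$ and has distance at least $r$ from both. So Theorem \ref{sep} gives the inequality in Theorem \ref{isothm}. The sharpness assertion there is Proposition \ref{cones}.
\end{remark}

The case $n=2$ suggests that $L^Nc(n,L)\geq 2^{n-1}/(n-1)!$ might hold for every $L$. This is false: Proposition \ref{small} gives $c(3,1)\leq16/\pi^2<2$. We do not determine the exact value of $c(n,L)$ for fixed $L$ when $n\geq3$.

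The first bound in \eqref{main} holds in a stronger form. Content can replace measure, and a single small ball accounts for it.

\begin{theorem}\label{local}
Let $M$ be as in Theorem \ref{isothm}, and let a closed set $S$ separate $x$ and $y$. Then there is $p\in S$ such that, with $r=\dist(p,\{x,y\})$,
$$\Hm^\infty_{n-1}\bigl(S\cap B(p,r/(8L))\bigr)\geq(32L)^{-N}r^{n-1}.$$
\end{theorem}

This lets us control a whole set, and not only its in-radius, by its boundary. The result is a boxing inequality in the sense of Gustin \cite{Gus}.

\begin{corollary}\label{box}
Let $M$ be as in Theorem \ref{isothm}, let $E\subset M$, and let $h>\Hm^\infty_{n-1}(\partial E)$. Then $E$ or $M\setminus E$ can be covered by balls $B(p_i,r_i)$ with $p_i\in\partial E$ and
$$\sum_i r_i^{n-1}\leq(320L)^Nh.$$
In particular, if $E$ is Borel and $\mu$ is a Borel measure with $\mu(B(p,r))\leq r^Q$ for all balls, where $Q\geq n-1$, then
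$$\min(\mu(E),\mu(M\setminus E))^{(n-1)/Q}\leq(320L)^N\,\Hm^\infty_{n-1}(\partial E).$$
\end{corollary}

The power of $L$ in the covering statement is again optimal, because $\sup_i r_i$ is at least the in-radius of the covered set. We also obtain the sharp form of the volume bound for balls.

\begin{corollary}\label{vol}
Let $M$ be as in Theorem \ref{isothm}. For $x\in M$ and $0<r\leq\diam(M)/4$,
$$\Hm_n(B(x,r))\geq\frac{c(n,L)}{n}\,r^n=\Bigl(\frac{2^{n-1}}{n!}+o(1)\Bigr)L^{-N}r^n .$$
The exponent $N$ and the coefficient $2^{n-1}/n!$ are optimal as $L\to\infty$.
\end{corollary}

\begin{proof}
Pick $y$ with $d(x,y)\geq2r$. For $0<t<r$, the sphere $\{d(x,\cdot)=t\}$ separates $x$ and $y$ and has distance at least $t$ from both. Integrate the bound of Theorem \ref{sep} over $t$, using Eilenberg's inequality \eqref{coarea}. Optimality is part of Proposition \ref{cones}.
\end{proof}

Let us compare these statements with earlier work. For Riemannian manifolds, Greene and Petersen \cite{GP} derived volume bounds from local contractibility by means of Gromov's filling radius \cite{Gro}, and Sormani and Wenger \cite{SW} adapted their method to currents. For metric manifolds, the closest results are those of \cite{Kin} and \cite{BMW}; see also \cite[Section 5]{CMMP} for a local version. The paper \cite{BMW} also proves a relative isoperimetric inequality under Ahlfors regularity. Avvakumov and Nabutovsky \cite{AN} proved boxing inequalities for content in linearly contractible Riemannian manifolds, and for polyhedra in more general spaces, with constants polynomial in $L$. To our knowledge, even the optimal power of $L$ was not known for $n\geq 3$.

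The usual argument approximates $S$ by a complex at a single scale and then pays a factor of $L$ in length for each dimension of skeleton. That accounting costs at least $L^{(n-1)^2}$ in measure. We use the $n-1$ different scales $r/L,\ldots,r/L^{n-1}$, whose product is $L^{-N}r^{n-1}$. If $S$ is too small, we cut it into pieces of radius about $r/L$, cut the cutting set into pieces of radius about $r/L^2$, and so on until nothing is left. Contracting the pieces in the reverse order shows that $S$ cannot separate $x$ from $y$. For Theorem \ref{local}, the cuts are Papasoglu's almost minimal separating sets \cite{Pap}.

The sharp coefficient needs a different construction, which loses only a factor $2/k$ in dimension $k$. A precedent is the work of Nabutovsky \cite{Nab} on Urysohn width, where point-dependent radii give the factor $1/k$ and an argument with trees gains a factor $2$ when $k=1$. Our main task is to gain this factor $2$ in every dimension, while leaving room in each piece for the contraction of its boundary.

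Section \ref{sectop} contains the topological argument. Section \ref{seccut} gives the version of Papasoglu's lemma that we need, and Section \ref{secsharp} constructs the sharp cuts. The examples are in Section \ref{secex}, and the proofs are completed in Section \ref{secend}.

\section{The topology of nested covers}\label{sectop}

A \emph{continuum} is a non-empty compact connected set, possibly a point. We use two standard facts \cite[Chapter V]{Nad}. First, each component of a compact metric space has arbitrarily small neighborhoods that are both open and closed. Second (boundary bumping), if a continuum $C$ contains $c$ and is not contained in $F=\{d(c,\cdot)\leq s\}$, then the component of $c$ in $C\cap F$ has a point at distance $s$ from $c$.

Fix $L\geq1$, and let $X$ be a compact subset of a metric space $M$. A \emph{nested cover of $X$ of depth $k$} is a finite indexed family of open sets $U\subset M$ covering $X$, each with a \emph{level} in $\{1,\ldots,k\}$ and a ball $B_U\supset U$ centered in $X$, such that
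\begin{enumerate}
\item[(a)] distinct members of the same level are disjoint;
\item[(b)] if $V$ meets $U$ and has lower level than $U$, then $LB_V\subset B_U$.
\end{enumerate}
The empty family is a nested cover of the empty set, of any depth $k\geq 0$.

The following lemma replaces the extension over skeleta in \cite{Gro,GP,Kin}. Homology is singular, with coefficients in $\Z_2$.

\begin{lemma}\label{hom}
Let $M$ be as in Theorem \ref{isothm}, and let a closed set $S$ separate $x$ and $y$. In any nested cover of $S$ of depth $n-1$, some ball $LB_U$ contains $x$ or $y$.
\end{lemma}

\begin{proof}
Suppose not, and let $W$ be the union of the cover. Let $G$ be the component of $x$ in $M\setminus S$, and $G'$ the union of the other components. The open sets $G\cup W\subset M\setminus\{y\}$ and $G'\cup W\subset M\setminus\{x\}$ cover $M$ and intersect in $W$. By naturality of the Mayer--Vietoris sequence, the connecting map for the cover $M\setminus\{y\}$, $M\setminus\{x\}$ factors as
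$$\Z_2=H_n(M)\to H_{n-1}(W)\to H_{n-1}(M\setminus\{x,y\}).$$
It is injective, since $H_n$ of a punctured connected $n$-manifold vanishes. We reach a contradiction by showing that the second arrow is zero.

Since $x\notin LB_U$, the radius of $B_U$ is at most $\diam(M)/L$. A contraction of $B_U$ in $LB_U$ gives linear maps $K_U\colon C_j(B_U)\to C_{j+1}(LB_U)$, $j\geq0$, with $\partial K_U+K_U\partial=\id$ in positive degrees.

Consider singular simplices $\sigma$ with image in some member of the cover. Let $U(\sigma)$ be the member of lowest level containing the image. It is unique by (a), and we call its level the level of $\sigma$. The simplices of level at most $k$ span a chain complex $\mathcal C^k$, and $\mathcal C^{n-1}$ computes $H_*(W)$. We construct linear maps $P_k\colon\mathcal C^k\to C_*(M)$ of degree $1$ such that $P_k\sigma$ is supported in $LB_{U(\sigma)}$ and
\begin{equation}\label{chain}
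\partial P_k\sigma+P_k\partial\sigma=\sigma\quad\text{whenever }\dim\sigma\geq k.
\end{equation}

We start with $\mathcal C^0=0$. Given $P_{k-1}$, extend it by zero on simplices of level $k$ to a map $P$ on $\mathcal C^k$. Then $T=\id+\partial P+P\partial$ is a chain map that vanishes on $\mathcal C^{k-1}$ in degrees at least $k-1$. If $\sigma$ has level $k$ and $U=U(\sigma)$, then $T\sigma=\sigma+P\partial\sigma$ is supported in $B_U$, by (b). Put $Q\sigma=K_UT\sigma$ for such $\sigma$, and $Q=0$ on $\mathcal C^{k-1}$.

Suppose in addition that $\dim\sigma\geq k$. Each codimension-1 face $\sigma'$ of $\sigma$ has either $U(\sigma')=U$ or $T\sigma'=Q\sigma'=0$. Hence $Q\partial\sigma=K_UT\partial\sigma=K_U\partial T\sigma$, and so $\partial Q\sigma+Q\partial\sigma=T\sigma$. The last identity also holds on $\mathcal C^{k-1}$ in degrees at least $k$, where both sides vanish. Thus $P_k=P+Q$ has the required properties.

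By \eqref{chain}, every $(n-1)$-cycle of $\mathcal C^{n-1}$ bounds in $\bigcup_ULB_U\subset M\setminus\{x,y\}$.
\end{proof}

We will build nested covers one level at a time.

\begin{lemma}\label{extend}
Let $Y\subset X$ be compact subsets of a metric space, and let $\mathcal V$ be a nested cover of $Y$ of depth $k-1$. Suppose that each continuum $C\subset X\setminus Y$ lies in a ball $B_C$, centered in $X$, that contains $LB_V$ for all $V\in\mathcal V$ with $\overline V\cap C\neq\emptyset$. Then adding suitable sets of level $k$ to $\mathcal V$, with balls among the $B_C$, gives a nested cover of $X$ of depth $k$.
\end{lemma}

\begin{proof}
For each component $C$ of the compact set $X'=X\setminus\bigcup\mathcal V$, remove from $B_C$ the closures $\overline V$ that miss $C$. This leaves an open neighborhood $O_C$ of $C$, which contains a relatively open and closed neighborhood of $C$ in $X'$. By compactness, $X'$ is a finite disjoint union of compact sets, each inside some $O_C$. Enlarge these to pairwise disjoint open subsets of the respective sets $O_C$, and give them level $k$ and the balls $B_C$.
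\end{proof}

\section{A cutting lemma}\label{seccut}

Let $X$ be a compact metric space and let $\phi\colon X\to(0,\infty)$ be $1$-Lipschitz. For $\theta>0$, define $\Hm^\theta_k$ like $\Hm_k^\infty$, but allow only covering sets $A_i$ with $\diam(A_i)\leq\theta\inf_{A_i}\phi$. Put $\Hm_k^0=\Hm_k$. For $A\subset X$, $k\geq 1$, and $f\colon X\to\R$ $1$-Lipschitz, we have Eilenberg's inequality
\begin{equation}\label{coarea}
\int_\R^*\Hm^\theta_{k-1}(A\cap f^{-1}(s))\,ds\leq\Hm^\theta_k(A).
\end{equation}
Indeed, a covering set $A_i$ meets $f^{-1}(s)$ only for $s$ in an interval of length $\diam(A_i)$, and the case $\theta=0$ follows by monotone convergence.

The next lemma is Papasoglu's argument \cite{Pap}, run at the variable scale $\phi$. Restricting the size of the covering sets, to make up for the non-additivity of content, is also taken from \cite{Pap}; see \cite{LLNR,Nab} as well.

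\begin{lemma}\label{pap}
Let $k\geq1$, $a>0$, $0<t\leq1/8$, and $0\leq\theta\leq t/3$. Suppose that
$$\Hm_k^\theta(B(p,t\phi(p)))\leq a\,\phi(p)^k\quad\text{for all }p\in X.$$
Then there is a compact set $Y\subset X$ such that every continuum in $X\setminus Y$ lies in one of the balls $B(p,t\phi(p))$, and
$$\Hm^\theta_{k-1}\bigl(Y\cap B(p,t\phi(p)/8)\bigr)<\frac{4a}{t}\,\phi(p)^{k-1}\quad\text{for all }p\in X.$$
\end{lemma}

\begin{proof}
Write $h=\Hm^\theta_{k-1}$, and call a compact set $Y$ admissible if it has the first property. By \eqref{coarea}, for each $p$ there is a radius $u\in(t\phi(p)/2,t\phi(p))$ for which the sphere $\Sigma_p=\{d(p,\cdot)=u\}$ has $h(\Sigma_p)\leq(3a/t)\phi(p)^{k-1}$. Let $B_p=B(p,u)$. Finitely many of these balls cover $X$, and the union of their spheres is admissible with $h$ finite. Choose an admissible $Y$ for which $h(Y)$ exceeds the infimum by less than $(a/t)\min\phi^{k-1}$.

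For any $p$, the set $Y'=(Y\setminus B_p)\cup\Sigma_p$ is admissible, since a continuum that misses it either lies in $B_p$ or misses $Y$. An allowed covering set that meets $B'=B(p,t\phi(p)/8)$ has diameter at most $\theta(1+t/8)\phi(p)<3t\phi(p)/8$, so it lies in $B_p$. This, or additivity when $\theta=0$, gives the first inequality in
$$h(Y\cap B')+h(Y\setminus B_p)\leq h(Y)<h(Y')+\frac at\phi(p)^{k-1}\leq h(Y\setminus B_p)+\frac{4a}t\phi(p)^{k-1}.$$
Now subtract the finite number $h(Y\setminus B_p)$.
\end{proof}

\section{Cutting with the sharp constant}\label{secsharp}

In the following proposition, $w(y)$ should be thought of as the room needed to contract the part of the cut near $y$.

\begin{prop}\label{cut}
For each integer $k\geq2$ and each $\e_0>0$ there are $R,\delta>0$ with the following property. Let $X$ be a compact metric space and $a>0$, and suppose that
$$t(p):=\Bigl(\frac{k}{2a}\Hm_k(B(p,R))\Bigr)^{1/k}\leq1\quad\text{for all }p\in X.$$
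Then there is a compact set $Y\subset X$ such that the function
$$w(y):=\Bigl(\frac1a\Hm_{k-1}(Y\cap B(y,\delta))\Bigr)^{1/(k-1)}$$
is at most $2$ on $X$, and for every continuum $C\subset X\setminus Y$ there is $p\in X$ with
$$d(p,y)+w(y)\leq t(p)+\e_0\quad\text{for all }y\in C.$$
\end{prop}

To see where $2/k$ comes from, picture $X$ as a thin tube around a graph, with cross-sections of measure $aw^{k-1}$. Given a point $z$ of the graph, let $K_\lambda$ be its component in $\{w>\lambda\}$. We would like to cut along the boundary of $K_\lambda$, which is acceptable if the radius of $K_\lambda$ is at most $t-\lambda$. If this fails for every $\lambda<t$, then $K_\lambda$ has length more than $2(t-\lambda)$, so the measure of the tube exceeds $a$ times
\begin{equation}\label{integral}
\int_0^t2(t-\lambda)\,d(\lambda^{k-1})=\frac2k\,t^k.
\end{equation}
The proof finds such a graph in an arbitrary $X$.

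\begin{proof}
Write $\mu=\Hm_k/a$ and $\|A\|=\Hm_{k-1}(A)/a$. Fix $\e\leq\min(\e_0/13,1/24)$ with $1/\e$ a positive integer, and set
$$\eta=\e^5,\qquad\nu=\frac{1}{\e^k\eta},\qquad R=3\nu+2,\qquad\delta=\frac{\e^k\eta}{9\nu^2\,2^{k+1}}<\frac\eta{32}.$$
All families of slices below are sections of compact subsets of $X\times\R$ or $X\times\R^2$. Their Hausdorff measures are therefore Borel functions of the parameters, being increasing limits of upper semicontinuous functions defined by finite open covers.

\medskip\noindent\emph{Step 1: the thin part.}
Let $Z$ be a maximal $\eta$-separated subset of $\{z:\mu(B(z,\eta/2))>1/\nu\}$. It is finite. Apply Lemma \ref{pap} to $X_0=X\setminus\bigcup_{z\in Z}B(z,\eta)$, with $\phi=1$, $\theta=0$, and the parameters $t,a$ there equal to $\eta/2$ and $a/\nu$. We get a compact set $Y_0\subset X_0$ such that continua in $X_0\setminus Y_0$ have diameter less than $\eta$, and
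\begin{equation}\label{thin}
\|Y_0\cap B(y,\delta)\|\leq8\e^k\quad\text{for all }y\in X.
\end{equation}
For a continuum $C\subset X\setminus Y_0$,
\begin{equation}\label{near}
\diam(C)>4\e\quad\text{implies}\quad C\subset\{\dist(\cdot,Z)\leq2\eta\}.
\end{equation}
Indeed, if $c\in C$ had $\dist(c,Z)>2\eta$, then $\{d(c,\cdot)\leq\eta\}\subset X_0$, and boundary bumping would give a continuum in $X_0\setminus Y_0$ of diameter at least $\eta$.

Divide $Z$ into \emph{clusters}, the equivalence classes generated by the relation $d(z,z')\leq3$. The balls $B(z,\eta/2)$, $z\in Z$, are disjoint, and $\mu(B(p,R))\leq1$ for all $p$. Hence a cluster $\Gamma$ has fewer than $\nu$ points, for otherwise $\nu$ of these balls would lie in one ball of radius $R$. So $\Gamma^*=\{\dist(\cdot,\Gamma)\leq1\}$ has diameter less than $R$. Define $\tau_\Gamma>0$ by $\mu(\Gamma^*)=2\tau_\Gamma^k/k$. Then
\begin{equation}\label{tau}
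\tau_\Gamma\leq t(p)\leq 1\quad\text{for all }p\in\Gamma^*.
\end{equation}

\medskip\noindent\emph{Step 2: a weighted graph.}
Make $Z$ a graph by joining points at distance at most $5\eta$. Say that $z\in Z$ is \emph{$\lambda$-enclosed} if there are a compact set $A\subset B(z,2\e)$ and, for $i=1,2,3$, $1$-Lipschitz functions $f_i\colon X\to\R$ and Borel sets $J_i\subset(f_i(z)+2\eta,\infty)$ of Lebesgue measure $\eta$, such that for all choices of $s_i\in J_i$,
$$\Omega:=\bigcap_{i=1}^3\{f_i\leq s_i\}\subset A\qquad\text{and}\qquad\|A\cap f_i^{-1}(s_i)\|\leq\lambda^{k-1}.$$
We call $\Omega$ a \emph{box} and the three sets $A\cap f_i^{-1}(s_i)$ its \emph{walls}. The box contains $\{d(z,\cdot)\leq2\eta\}$, and a continuum that meets the box and misses the walls lies in the box. Let $\lambda(z)$ be the least $\lambda\in\{\e,2\e,\ldots\}$ for which $z$ is $\lambda$-enclosed, or $\infty$ if there is none.

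Let $\lambda\in\{\e,2\e,\ldots\}$, and let $\gamma$ be a connected set of vertices such that $\e\leq\diam(\gamma)\leq\e+5\eta$ and $\lambda(z)>\lambda$ for all $z\in\gamma$. We claim that $\hat\gamma=\{\dist(\cdot,\gamma)\leq\e^2\}$ satisfies
\begin{equation}\label{mass}
\mu(\hat\gamma)\geq(1-\e)\,\e\,\lambda^{k-1}.
\end{equation}

Suppose not. Choose $z_0\in\gamma$ so that $f=d(z_0,\cdot)$ takes a value at least $\e$ on $\gamma$. Then $f(\gamma)$ meets every closed subinterval of $[0,\e]$ of length $5\eta$. Divide $[0,\e]$ into intervals of length $\e^3$. The interior $I_0$ of one of them has $\mu(\hat\gamma\cap f^{-1}(I_0))<(1-\e)\lambda^{k-1}\e^3$. So there is a closed interval $I\subset I_0$ of length $|I|\geq\e^3/2$ for which $A=\hat\gamma\cap f^{-1}(I)$ has
$$\mu(A)\leq(1-\e)\lambda^{k-1}|I|.$$
By \eqref{coarea}, the set $G$ of $s\in I$ with $\|A\cap f^{-1}(s)\|\leq\lambda^{k-1}$ has measure at least $\e|I|\geq12\eta$. Choose $s_-<s_+$ so that $G_-=G\cap(-\infty,s_-]$ and $G_+=G\cap[s_+,\infty)$ have measure $\eta$. Then $s_+-s_-\geq10\eta$, so some $z\in\gamma$ has $s_-+2\eta<f(z)<s_+-2\eta$. Take $(f_1,J_1)=(f,G_+)$, $(f_2,J_2)=(-f,-G_-)$, and $f_3=\dist(\cdot,\gamma)$. By \eqref{coarea} again, $\|A\cap f_3^{-1}(s)\|>\lambda^{k-1}$ only on a set of $s$ of measure at most $\e^3$, so we can choose $J_3\subset(2\eta,\e^2]$ of measure $\eta$ avoiding that set. All the resulting boxes lie in $A$, and $A\subset B(z,2\e)$. Thus $z$ is $\lambda$-enclosed. This contradiction proves \eqref{mass}.

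\medskip\noindent\emph{Step 3: good components.}
For $\lambda\in\{\e,2\e,\ldots\}$, a \emph{$\lambda$-component} is a component $K$ of the subgraph on $\{z:\lambda(z)>\lambda\}$. It lies in one cluster $\Gamma$. Put $\rad(K)=\min_{p\in K}\max_{z\in K}d(p,z)$. We call $K\subset\Gamma$ \emph{good} if it is a $\lambda$-component for some $\lambda$ with
\begin{equation}\label{good}
\rad(K)+\lambda\leq\tau_\Gamma+11\e.
\end{equation}
We claim that every $z\in\Gamma$ with $\lambda(z)\geq\tau_\Gamma+\e$ lies in a good set.

Write $\tau=\tau_\Gamma$ and $q=\lceil\tau/\e\rceil$. For $1\leq j\leq q$, let $K_j$ be the $j\e$-component containing $z$, so that $K_q\subset\cdots\subset K_1$. We grow a set $P$, starting from $P=\{z\}$, in stages $j=q,q-1,\ldots,1$. At stage $j$, repeat the following as long as some point of $K_j$ has distance more than $2\e$ from $P$. Take a path in $K_j$ from that point to $z$, and stop it just before its first vertex at distance at most $2\e^2$ from $P$. The stopped path ends within $3\e^2$ of $P$, so it has diameter at least $\e$. Let $\gamma$ be its shortest final segment of diameter at least $\e$, and add $\gamma$ to $P$. The process ends because $Z$ is finite.

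Each set $\gamma$ added at stage $j$ has diameter at most $\e+5\eta$ and satisfies \eqref{mass} with $\lambda=j\e$. The sets $\hat\gamma$ from all stages are pairwise disjoint subsets of $\Gamma^*$. Let $n_j$ be the total number of sets added by the end of stage $j$. Summation by parts gives
$$\frac2k\tau^k=\mu(\Gamma^*)\geq\sum_{j=1}^q(1-\e)\e\, n_j\bigl((j\e)^{k-1}-((j-1)\e)^{k-1}\bigr).$$
Comparing this with the upper Riemann--Stieltjes sum for \eqref{integral} with $t=\tau$, we find $j$ such that
\begin{equation}\label{count}
(1-\e)\e\, n_j\leq2(\tau-(j-1)\e).
\end{equation}

Consider $\{z\}$ and the first $n_j$ sets $\gamma$, and join two of these sets if their distance is at most $3\e^2$. This is a connected graph with $n_j+1$ vertices, so a center of a spanning tree is within $(n_j+1)/2$ steps of every vertex. Note that $\e+5\eta+3\e^2\leq\e(1+4\e)$, and that $K_j$ lies within $2\e$ of the union of these sets. With \eqref{count} we obtain
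$$\rad(K_j)\leq\frac{n_j+3}{2}\,\e(1+4\e)+2\e\leq\frac{1+4\e}{1-\e}(\tau-(j-1)\e)+4\e\leq\tau-j\e+11\e.$$
So $K_j$ is good, as claimed.

Let $\mathcal K$ be the family of good sets that are maximal under inclusion. For $K\in\mathcal K$, fix a value $\lambda_K$ for which $K$ is a $\lambda_K$-component satisfying \eqref{good}. Let $Z'=Z\setminus\bigcup\mathcal K$. We have shown that
\begin{equation}\label{light}
\lambda(z)<\tau_\Gamma+\e\quad\text{for }z\in Z'\cap\Gamma.
\end{equation}
Moreover, if $K\in\mathcal K$ and $z\in Z\setminus K$ is adjacent to $K$, then
\begin{equation}\label{neighbor}
\lambda(z)\leq\lambda_K\qquad\text{and}\qquad z\in Z'.
\end{equation}
The inequality holds because $K$ is a $\lambda_K$-component. It implies that any $\lambda$-component containing $z$ has $\lambda<\lambda_K$. Such a component properly contains $K$, so it is not good.

\medskip\noindent\emph{Step 4: the cut.}
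For each $z\in Z'$, fix data showing that $z$ is $\lambda(z)$-enclosed. Index the walls by $\alpha=(z,i)$, and write them as $W_\alpha=A_z\cap f_\alpha^{-1}(s_\alpha)$. Choose the levels $s_\alpha\in J_\alpha$ independently and uniformly at random. By \eqref{light} and Fubini's theorem, for $\alpha\neq\beta$ the expectation of
$$m_{\alpha\beta}=\|W_\alpha\cap\{|f_\beta-s_\beta|\leq2\delta\}\|$$
is at most $2^{k-1}\cdot4\delta/\eta$. Each cluster has at most $3\nu$ walls. By the choice of $\delta$, we can therefore fix the levels, one cluster at a time, so that $\sum_{\alpha\neq\beta}m_{\alpha\beta}\leq\e^k$ within each cluster.

For $K\in\mathcal K$ let $O_K=\{\dist(\cdot,K)<3\eta\}$. For $\alpha=(z,i)$, define the trimmed wall
$$W'_\alpha=W_\alpha\setminus\bigcup\{O_K:K\in\mathcal K,\ \lambda_K<\lambda(z)\}.$$
Our cut is the compact set $Y=Y_0\cup\bigcup_\alpha W'_\alpha$.

Suppose that $B(y,\delta)$ meets $W'_\beta$, where $\beta=(z,i)$ and $z\in\Gamma$. Then this ball meets no wall of another cluster, and $|f_\beta-s_\beta|\leq2\delta$ on it. With \eqref{thin}, this gives
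$$w(y)^{k-1}\leq\lambda(z)^{k-1}+\e^k+8\e^k\leq(\lambda(z)+\e)^{k-1},$$
and hence
\begin{equation}\label{wbound}
w(y)\leq\lambda(z)+\e\leq\tau_\Gamma+2\e.
\end{equation}
If $B(y,\delta)$ meets no trimmed wall, then $w(y)\leq\e$ by \eqref{thin}. In particular, $w\leq2$.

\medskip\noindent\emph{Step 5: the pieces.}
Let $C\subset X\setminus Y$ be a continuum. If $\diam(C)\leq4\e$, take any $p\in C$. Whenever \eqref{wbound} applies to a point $y\in C$, we have $p\in\Gamma^*$. So \eqref{tau} gives $d(p,y)+w(y)\leq t(p)+6\e$ on $C$.

Assume now that $\diam(C)>4\e$. We make the following observation.
\begin{itemize}
\item[$(*)$] If $z\in Z'$ and $\dist(z,C)\leq2\eta$, then $C$ meets some $O_K$ with $\lambda_K<\lambda(z)$.
\end{itemize}
Indeed, $C$ meets the box of $z$ and is too large to lie in it, so $C$ meets one of its walls. As $C$ misses $Y$, it does so at a point that was trimmed away.

By \eqref{near} and $(*)$, the continuum $C$ meets $O_K$ for some $K\in\mathcal K$. Choose such a $K$ with $\lambda_K$ least. We claim that $\dist(\cdot,K)\leq2\eta$ on $C$. Otherwise, by connectedness, there is $c\in C$ with $2\eta<\dist(c,K)<3\eta$. By \eqref{near}, some $z\in Z$ has $d(c,z)\leq2\eta$. This $z$ is not in $K$ but is adjacent to $K$. Then \eqref{neighbor} and $(*)$ contradict the minimality of $\lambda_K$.

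It follows that $B(y,\delta)\subset O_K$ for every $y\in C$. Any trimmed wall that meets this ball thus has $\lambda(z)\leq\lambda_K$, and so $w(y)\leq\lambda_K+\e$. Let $p\in K$ realize $\rad(K)$. By \eqref{good} and \eqref{tau}, for $y\in C$,
$$d(p,y)+w(y)\leq\rad(K)+2\eta+\lambda_K+\e\leq t(p)+13\e.$$
Since $13\e\leq\e_0$, the proof is complete.
\end{proof}

\section{Extremal examples}\label{secex}

The asymptotically extremal manifolds are iterated thin double cones.

\begin{prop}\label{cones}
Let $n\geq2$. For all large $L$ there is an $L$-linearly locally contractible metric $n$-sphere $M$ of diameter $2$, doubling with a constant depending only on $n$, with the following properties. There are $E\subset M$ and $x\in M$ such that $E$ and $M\setminus E$ each contain a ball of radius $1$ and, as $L\to\infty$,
$$\Hm_{n-1}(\partial E)\leq\Bigl(\frac{2^{n-1}}{(n-1)!}+o(1)\Bigr)L^{-N},\qquad\frac{\Hm_n(B(x,1/2))}{(1/2)^n}\leq\Bigl(\frac{2^{n-1}}{n!}+o(1)\Bigr)L^{-N}.$$
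\end{prop}

\begin{proof}
Fix $\Lambda\geq3$. Let $M_1$ be the circle of length $2$ with its arc-length metric, embedded isometrically by $z\mapsto d(z,\cdot)$ in the Banach space $V_1$ of continuous functions on it. Inductively, give $V_{k+1}=V_k\times\R$ the maximum norm and put
$$M_{k+1}=F(M_k\times[-1,1]),\qquad F(z,u)=\bigl((1-|u|)z/\Lambda,\;u\bigr).$$
Then $M_k$ is a topological $k$-sphere in the closed unit ball of $V_k$, with diameter $2$ if $k\geq2$. We take $M=M_n$.

The points of $M_1$ have norm $1$. So for $z,z'\in M_1$ and $b\geq b'\geq0$, the norm $\|bz-b'z'\|$ is within a factor $3$ of $b-b'+b'\|z-z'\|$. Thus the cone over $M_1$ is bi-Lipschitz to the plane. As $M$ lies in the product of this cone with $\R^{n-1}$, its doubling constant is bounded in terms of $n$.

Let $L_k=\Lambda(1+1/\Lambda)^{k-1}$. We claim that every ball $B\subset M_k$ of radius $s\leq1$ contracts in $L_kB$. For $k=1$, the ball is an arc. For the induction step, let $B=B(p,s)\subset M_{k+1}$ with $p=F(z,u)$. By symmetry assume $u\geq0$, and put $b=1-u$.

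Suppose first that $(\Lambda+1)s\leq b$. If $F(z',u')\in B$ and $b'=1-|u'|$, then $b'>0$ and
$$b\|z-z'\|\leq\|bz-b'z'\|+|b-b'|<(\Lambda+1)s.$$
So $z'$ lies in the ball $B'=B(z,(\Lambda+1)s/b)$ of $M_k$, whose radius is at most $1$. Moving $u'$ linearly to $u$ deforms $B$, within $2B$, into $F(B'\times\{u\})$. Since $F(\cdot,u)$ scales distances by $b/\Lambda$, the contraction of $B'$ in $L_kB'$ completes a contraction of $B$ in $L_{k+1}B$.

Suppose next that $b<(\Lambda+1)s$. The ball $B$ lies in the cap $\{F(z',u'):u'>u-s\}$, which is contractible because $u-s\geq-1$. Every point of the cap is within $\max(b,s,(2b+s)/\Lambda)<(\Lambda+1)s\leq L_{k+1}s$ of $p$. This proves the claim.

Since $\diam(M)/L_n\leq1$, the sphere $M$ is $L$-linearly locally contractible for $L=L_n$. As $\Lambda$ varies, $L$ takes all large values, and $L/\Lambda\to1$.

It remains to estimate measures. For a metric space $A$ with $\Hm_k(A)<\infty$ and an interval $I$, we have $\Hm_{k+1}(A\times I)\leq|I|\Hm_k(A)$ in the maximum metric: multiply each covering set by intervals whose length is its diameter. If $I\subset[-1,1]$ and $b=\sup_I(1-|u|)$, then $F(M_k\times I)$ is a $(1+1/\Lambda)$-Lipschitz image of $(bM_k/\Lambda)\times I$. Subdividing $I$, we get
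$$\Hm_{k+1}(F(M_k\times I))\leq(1+1/\Lambda)^{k+1}\Lambda^{-k}\,\Hm_k(M_k)\int_I(1-|u|)^k\,du.$$
By induction, $\Hm_k(M_k)\leq(2^k/k!+o(1))\Lambda^{-k(k-1)/2}$. Let $E=M\cap\{u>0\}$ and $x=(0,1)$. The unit balls about $(0,1)$ and $(0,-1)$ lie in $E$ and $M\setminus E$, and $\partial E$ is isometric to $M_{n-1}/\Lambda$. This gives the first estimate. The second follows from the last display with $k=n-1$ and $I=[1/2,1]$.
\end{proof}

A second construction gives exact information for each $L$.

\begin{prop}\label{small}
We have $c(2,L)\leq2/L$ for all $L\geq1$, and $c(3,1)\leq16/\pi^2$.
\end{prop}

\begin{proof}
Let $(\Sigma,\rho)$ be the round $(n-1)$-sphere with its intrinsic metric, scaled to have diameter $1$. For points $(z,u)$ and $(z',u')$ of $\Sigma\times[-L,L]$, put
$$g=\min\bigl(\rho(z,z'),\,L-\min(u,u'),\,L+\max(u,u')\bigr),\qquad d=\min\bigl(L,\max(|u-u'|,g)\bigr).$$
The triangle inequality for $d$ holds because $\rho$ is a metric and the other two entries of $g$ are $1$-Lipschitz in each of $u,u'$ and independent of $z,z'$. Thus $d$ is a metric of diameter $L$ on the suspension of $\Sigma$, and by compactness it induces the usual topology.

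Consider a ball of radius $s\leq1$ centered at $(z,u)$, say with $u\geq0$. If $u\leq L-s$, it is the product of an open disk and an interval. Otherwise it consists of the points with $u'>u-s$ that have $\rho(z,z')<s$ or $u'>L-s$, and increasing $u'$ contracts it within itself to a pole. So this $n$-sphere is $L$-linearly locally contractible. The equator is isometric to $\Sigma$ and separates the poles, which are at distance $L$ from it. Hence $c(n,L)\leq\Hm_{n-1}(\Sigma)/L^{n-1}$. In our normalization, $\Hm_{n-1}(\Sigma)$ equals $2$ for $n=2$ and $(4/\pi)^2$ for $n=3$.
\end{proof}

\section{Codimension-1 bounds}\label{secend}

Throughout this section $m=n-1$, so that $N=m(m+1)/2$. We begin with the bounds that hold for every $L$.

\begin{proof}[Proof of Theorem \ref{local}]
On $S$, let $\phi=\dist(\cdot,\{x,y\})$. For $0\leq k\leq m$, put $t_k=(8L)^{k-n}\leq 1/8$ and $a_k=\prod_{j=1}^k(t_j/4)$. We prove by induction on $k$ that a compact set $X\subset S$ with
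\begin{equation}\label{hyp}
\Hm_k^\infty(X\cap B(p,t_k\phi(p)))<a_k\,\phi(p)^k\quad\text{for all }p\in X
\end{equation}
has a nested cover of depth $k$ whose balls of level $j$ have the form $B(p,2t_j\phi(p))$. For $k=0$, condition \eqref{hyp} says that $X$ is empty.

Let $k\geq1$. Cover $X\cap B(p,t_k\phi(p))$ by subsets of itself that witness \eqref{hyp}. They have diameter less than $a_k^{1/k}\phi(p)\leq t_k\phi(p)/4$, and $\phi\geq7\phi(p)/8$ on them. So \eqref{hyp} also holds for $\Hm_k^\theta$ with $\theta=t_k/3$. The set $Y$ given by Lemma \ref{pap} satisfies \eqref{hyp} with $k-1$ in place of $k$. By induction it has a nested cover $\mathcal V$ of depth $k-1$ of the stated form.

A continuum $C\subset X\setminus Y$ lies in some $B(p,t_k\phi(p))$ with $p\in X$. Suppose that $V\in\mathcal V$ has $B_V=B(q,2t_j\phi(q))$ and that $\overline V$ meets $C$. Evaluating $\phi$ at a common point gives $(1-2t_j)\phi(q)\leq(1+t_k)\phi(p)$, so $\phi(q)\leq2\phi(p)$. The distance from $p$ to any point of $LB_V$ is therefore less than
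$$t_k\phi(p)+2(L+1)t_j\phi(q)\leq t_k\phi(p)+8Lt_{k-1}\phi(p)=2t_k\phi(p).$$
Lemma \ref{extend} completes the induction.

If the theorem failed, then $S$ would satisfy \eqref{hyp} with $k=m$, because $t_m=1/(8L)$ and $a_m=4^{-m}(8L)^{-N}\geq(32L)^{-N}$. In the resulting cover, a ball $LB_U$ centered at $p$ has radius at most $\phi(p)/4$, so it misses $x$ and $y$. This contradicts Lemma \ref{hom}.
\end{proof}

The boxing inequality now follows by the usual Vitali argument.

\begin{proof}[Proof of Corollary \ref{box}]
Let $S=\partial E$ and $b=(32L)^{-N}$. Cover $S$ by non-empty sets $A_j\subset S$, and choose points $q_j\in A_j$ and numbers $d_j>\diam(A_j)$ with $\sum_j d_j^m<h$. Let $\xi$ be the sum of the point masses of weight $d_j^m$ at $q_j$. Call a ball $B(p,s)$ heavy if $p\in S$ and $\xi(B(p,s))\geq b(s/2)^m$. The balls $B(q_j,d_j)$ are heavy and cover $S$.

Suppose that $x\in E$ and $y\in M\setminus E$ lie in no heavy ball. Then $S$ separates them. Take $p$ and $r$ from Theorem \ref{local}, and let $J$ be the set of $j$ for which $A_j$ meets $B(p,r)$. Then $\sum_{j\in J}d_j^m\geq br^m$. Put $s=\max(r,\max_{j\in J}d_j)$. The ball $B(p,2s)$ contains $q_j$ for all $j\in J$, so its $\xi$-measure is at least $bs^m$. It is therefore heavy, yet it contains $x$ or $y$, a contradiction.

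So the heavy balls cover $E$ or $M\setminus E$. Their radii are bounded, and the $5r$-covering lemma gives disjoint heavy balls $B(p_i,s_i)$ such that the balls $B(p_i,5s_i)$ cover the same set. Finally,
$$\sum_i(5s_i)^m\leq10^mb^{-1}\xi(M)\leq(320L)^Nh.$$
The statement about $\mu$ follows from $\sum_i r_i^Q\leq(\sum_i r_i^m)^{Q/m}$.
\end{proof}

For the sharp coefficient, we iterate Proposition \ref{cut}. Put
$$\kappa_k=\frac{2^k}{k!}\,L^{-k(k-1)/2}.$$

\begin{prop}\label{iterate}
For each integer $k\geq1$ and each $0<\e<1$ there are $R>0$ and $L_0\geq 1$, with $L_0=1$ if $k=1$, such that the following holds for $L\geq L_0$. Let $X$ be a compact subset of a metric space, with
$$t(p):=\bigl(\Hm_k(X\cap B(p,R))/\kappa_k\bigr)^{1/k}\leq1\quad\text{for all }p\in X.$$
Then $X$ has a nested cover of depth $k$ in which each ball $B_U=B(p,\rho)$ has $\rho\leq t(p)+\e$.
\end{prop}

\begin{proof}
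For $k=1$ take $R=3$. Let $C\subset X$ be a continuum and $p\in C$. Since $\Hm_1(C\cap B(p,3))\leq2$ and $d(p,\cdot)$ maps $C$ onto an interval, $C$ lies in $B(p,3)$. So $\Hm_1(C)\leq2t(p)$ for every $p\in C$. A continuum of finite length is arcwise connected \cite[Section 4.4]{AT}, so $C$ contains a finite topological tree that is $\e/2$-dense in $C$. The midpoint $p$ of a longest arc in this tree is within $\Hm_1(C)/2$ of every point of the tree. Hence $C\subset B(p,t(p)+\e)$, and Lemma \ref{extend} applies with $Y=\emptyset$.

Let $k\geq2$. Take $R,\delta$ from Proposition \ref{cut} with $\e_0=\e/2$, and take $R',L_0'$ from the induction hypothesis for $k-1$ and $\e/8$. Let
$$L\geq L_0:=\max\bigl(L_0',\,(2R'+4)/\delta,\,16/\e\bigr).$$
Apply Proposition \ref{cut} to $X$ with $a=k\kappa_k/2=L^{1-k}\kappa_{k-1}$, obtaining $Y$ and $w$.

We now apply the induction hypothesis to $Y$ in the rescaled metric $(L/2)d$. In terms of the original metric, the function that plays the role of $t$ is
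$$t'(q)=\frac12\Bigl(\frac1a\Hm_{k-1}(Y\cap B(q,2R'/L))\Bigr)^{1/(k-1)}.$$
By the choice of $L_0$, we have $t'(q)\leq w(z)/2\leq1$ whenever $z\in X$ and $d(q,z)\leq4/L$. In particular $t'\leq1$. So $Y$ has a nested cover $\mathcal V$ of depth $k-1$ whose balls $B_V=B(q,\rho)$ satisfy, in the original metric,
$$\rho\leq\frac2L\Bigl(t'(q)+\frac\e8\Bigr)\leq\frac4L\leq\frac\e4.$$

Let $C\subset X\setminus Y$ be a continuum, let $p$ be the point given by Proposition \ref{cut}, and put $B_C=B(p,t(p)+\e)\supset C$. If $z\in\overline V\cap C$ and $B_V=B(q,\rho)$, then $d(q,z)\leq4/L$, and hence $L\rho\leq w(z)+\e/4$. Therefore
$$d(p,q)+L\rho\leq d(p,z)+w(z)+\e/2\leq t(p)+\e,$$
which gives $LB_V\subset B_C$. Lemma \ref{extend} provides the desired cover.
\end{proof}

\begin{proof}[Proof of Theorems \ref{isothm} and \ref{sep}]
Theorem \ref{local} gives $c(n,L)\geq(32L)^{-N}$. Next, fix $0<\e<1$ and let $L\geq L_0$, with $L_0$ from Proposition \ref{iterate} for $k=m$. Let $S$ separate $x$ and $y$, and scale the metric so that $\dist(S,\{x,y\})=(1+\e)L$. If $\Hm_m(S)\leq\kappa_m$, then $S$ has a nested cover of depth $m$ whose balls are centered on $S$ and have radius at most $1+\e$. No ball $LB_U$ then contains $x$ or $y$, contrary to Lemma \ref{hom}. Thus $\Hm_m(S)>\kappa_m$, and
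$$c(n,L)\geq\frac{\kappa_m}{(1+\e)^mL^m}=\frac{1}{(1+\e)^{n-1}}\cdot\frac{2^{n-1}}{(n-1)!}\,L^{-N}\quad\text{for }L\geq L_0.$$
Proposition \ref{cones} supplies the matching upper bound, which proves \eqref{main}. When $n=2$ we have $L_0=1$ for every $\e$, so $c(2,L)\geq2/L$ for all $L$, and equality holds by Proposition \ref{small}. Theorem \ref{isothm} follows by Remark \ref{isormk}.
\end{proof}

\end{document}
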